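\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\Psi_{2,\Upsilon}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title[Curvature-dimension and Li-Yau inequalities: short proofs]{Short proofs of curvature-dimension and Li-Yau inequalities for discrete long-range jump operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"ass, Weber and Zacher proved the curvature-dimension condition $CD_\Upsilon(0,F)$ for a class of long-range jump operators on $\Z$ and showed that it leads to a Li-Yau inequality. We give short, self-contained proofs of both theorems under weaker hypotheses. The nine-case analysis behind the first is replaced by one elementary inequality in four real variables, and the cut-off argument behind the second by Gronwall's lemma. For the fractional discrete Laplacian, the same elementary inequality gives an exponentially growing $CD$-function that is of order $r^\gamma$ near zero, for every $\gamma>2$.
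\end{abstract}
\maketitle

\noindent{\bf AMS subject classification (2020):} 60J27 (primary), 47D07, 26D15 (secondary)

\smallskip
\noindent{\bf Keywords:} curvature-dimension inequality, symmetrization, Hardy's inequality, fractional discrete Laplacian, Li-Yau inequality

\section{Introduction}

\subsection{Curvature-dimension conditions for jump operators}
On a complete $d$-dimensional manifold with nonnegative Ricci curvature, positive solutions of the heat equation obey the estimate $-\Delta\log u\le \frac{d}{2t}$ of Li and Yau \cite{LY}. For diffusion operators, this follows from the Bakry-\'Emery condition $CD(0,d)$ together with the chain rule, see \cite{BGL}. As there is no chain rule on graphs, nonlinear substitutes for $CD(0,d)$ were developed in \cite{BHL,MUN,DKZ}. In \cite{DKZ} the quadratic dimension term is replaced by a more general function $F$, a feature shared by the condition $CD_\Upsilon(\kappa,F)$ of \cite{WEB,WZ}.

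For jump operators on $\Z$, Spener, Weber and Zacher \cite{SWZ} proved $CD(0,d)$ when the kernel is non-increasing and has finite second moment. They also showed that it fails for the fractional discrete Laplacian. Kr\"ass, Weber and Zacher \cite{KWZ} then established $CD_\Upsilon(0,F)$ for a class that contains this operator, and deduced Li-Yau and Harnack inequalities. A recent survey is \cite{Z}. We know of no proofs of these results other than the original ones, and our purpose is to supply simpler ones.

\subsection{Setting and main results}
Throughout, $k:\Z\to[0,\infty)$ is an even function with $k(0)=0$ and $0<|k|_1:=\sum_j k(j)<\infty$. Write $\nabla_l u(x)=u(x+l)-u(x)$ and $\Upsilon(r)=e^r-1-r$. For $u\in\ell^\infty(\Z)$ put
\begin{gather*}
Lu=\sum_{l\in\Z}k(l)\nabla_l u,\qquad \Psi_\Upsilon(u)=\sum_{l\in\Z}k(l)\Upsilon(\nabla_l u),\\
\PP(u)=\frac12\Big(L\Psi_\Upsilon(u)-\sum_{l\in\Z}k(l)\Upsilon'(\nabla_l u)\,\nabla_l Lu\Big).
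\end{gather*}
The first two expressions are also used for unbounded $u$ if the series converge absolutely. We write $\ell^1_k(\Z)$ for the space of all $u$ with $\sum_jk(j)|u(j)|<\infty$.

A \emph{$CD$-function} is a continuous $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$ for which $F(r)/r$ is strictly increasing and $\int_1^\infty \mathrm{d}r/F(r)<\infty$. Its \emph{relaxation function} is the positive solution of $\dot\varphi=-F(\varphi)$ on $(0,\infty)$ with $\varphi(0+)=\infty$. It is determined by $t=\int_{\varphi(t)}^\infty \mathrm{d}r/F(r)$. The condition $CD_\Upsilon(0,F)$ requires that
\[
\PP(u)(x)\ge F\big(-Lu(x)\big)\quad\text{for all }u\in\ell^\infty(\Z),\ x\in\Z\text{ with }-Lu(x)\ge0 .
\]

Our subject is the pair of main theorems of \cite{KWZ}, which we cite in the numbering of the preprint of January 2022.
\begin{itemize}
\item \cite[Theorem 4.2]{KWZ} gives $\PP(u)\ge\frac1d|Lu|^{\alpha/(\alpha-1)}$ if $k$ is non-increasing on $\N$, has finite $\alpha$-th moment with $\alpha\in(1,2]$, and satisfies $k(j)\le Ck(j+1)$ on $\N$. Theorem \ref{thm:CD} proves this without the last assumption.
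\item \cite[Theorem 5.2]{KWZ} derives the Li-Yau inequality from $CD_\Upsilon(0,F)$ if $k$ has a finite moment of positive order and $F(r)/r$ is superadditive. Theorem \ref{thm:LY} needs neither assumption.
\end{itemize}

For the first theorem we keep the plan of \cite{SWZ,KWZ}: bound the increments of the even part of $u$ by $\PP(u)$, then bound $Lu$ by these increments. The first step is the hard one, because $\Upsilon$ grows only linearly at $-\infty$ and appears with exponential weights that may be arbitrarily small. In \cite{KWZ} it is done by covering $\N$ with nine sets that depend on $u$, four of which call for a further case distinction. We show in Section \ref{sec:basic} that the terms of $\PP(u)$ can be added in groups of four in such a way that the weights disappear. No cases remain, and the theorem follows from H\"older's inequality in Section \ref{sec:moment}. The second theorem is proved in Section \ref{sec:LY}, with no cut-off function and no maximum point.

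Sections \ref{sec:power} and \ref{sec:Harnack} are not needed for these two proofs. They complete the route to the Harnack inequality for the fractional discrete Laplacian of any order, and they improve the exponents of \cite[Theorem 4.6 and Corollary 4.7]{KWZ}. We do not revisit the results of \cite[Sections 2 and 3]{KWZ} on general non-monotone kernels, nor the heat kernel bounds.

\section{Preliminaries and the basic estimate}\label{sec:basic}
For $a,p,r\in\R$ let
\[
D(a,p)=e^a-e^p-e^p(a-p)\ge0,\qquad h(r)=\cosh r-1 .
\]
We have $D(a,p)=\Upsilon(a)-\Upsilon(p)-\Upsilon'(p)(a-p)$, and $\nabla_l$ commutes with $L$. The definition of $\PP$ therefore reads
\begin{equation}\label{eq:rep}
2\PP(u)(x)=\sum_{j,l\in\Z}k(j)k(l)\,D\big(\nabla_lu(x+j),\nabla_lu(x)\big),
\end{equation}
which is the formula of \cite[Proposition 2.16]{WZ}. We also note that for $\gamma\ge2$ and $r\in\R$
\begin{equation}\label{eq:h}
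2h(r)\ge\big(e^{|r|/2}-1\big)^2\ge\big(e^{|r|/\gamma}-1\big)^\gamma\ge\gamma^{-\gamma}|r|^\gamma ,
\end{equation}
because $2h(r)=(e^{r/2}-e^{-r/2})^2$ and $(1+s)^{\gamma/2}\ge1+s^{\gamma/2}$ for $s\ge0$.

The next inequality takes the place of the case analysis. Its right-hand side does not depend on $p$ and $q$.

\begin{lemma}\label{lem:four}
For all $a,b,p,q\in\R$,
\[
D(a,p)+D(b,p)+D(-a,q)+D(-b,q)\ge4\,h\Big(\frac{a-b}2\Big).
\]
\end{lemma}
\begin{proof}
Let $m=\frac{a+b}2$. Since $1+m-p\le e^{m-p}$,
\[
D(a,p)+D(b,p)=e^a+e^b-2e^p(1+m-p)\ge e^a+e^b-2e^m=2e^m\,h\Big(\frac{a-b}2\Big).
\]
The other two terms obey the same bound with $-m$ in place of $m$, and $e^m+e^{-m}\ge2$.
\end{proof}

Both $L$ and $\PP$ commute with translations and are unchanged when a constant is added to $u$. To compare $\PP(u)(x)$ with $Lu(x)$ we may thus take $x=0$ and $u(0)=0$. The even part $w(n)=\frac12\big(u(n)+u(-n)\big)$ then satisfies
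\begin{equation}\label{eq:Lw}
w(0)=0,\qquad Lu(0)=2\sum_{n\ge1}k(n)w(n).
\end{equation}
For integers $x\ne y$ set $\omega(x,y)=\min\big\{k(z):z\in\{x,y\}\setminus\{0\}\big\}$.

\begin{proposition}\label{prop:basic}
If $u\in\ell^\infty(\Z)$ and $u(0)=0$, then
\begin{equation}\label{eq:basic}
\PP(u)(0)\ge\sum_{x<y}\omega(x,y)\,k(y-x)\,h\big(w(y)-w(x)\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $T(x,y)=D\big(u(y)-u(x),u(y-x)\big)$. Then $T\ge0$ and $T(0,y)=0$. Writing $(j,l)=(x,y-x)$ in formula \eqref{eq:rep} for $\PP(u)(0)$, we get
\[
2\PP(u)(0)=\sum_{x\ne y}k(x)k(y-x)T(x,y)\ge\sum_{x\ne y}\omega(x,y)k(y-x)T(x,y).
\]
The weight in the last sum is invariant under $(x,y)\mapsto(y,x)$ and under $(x,y)\mapsto(-x,-y)$. Hence the sum keeps its value if $T(x,y)$ is replaced by
\[
\tfrac14\big(T(x,y)+T(-y,-x)+T(y,x)+T(-x,-y)\big).
\]
These are the four terms of Lemma \ref{lem:four}, with
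\[
a=u(y)-u(x),\quad b=u(-x)-u(-y),\quad p=u(y-x),\quad q=u(x-y).
\]
As $\frac{a-b}2=w(y)-w(x)$, their mean is at least $h\big(w(y)-w(x)\big)$. The resulting sum over $x\ne y$ is twice the sum in \eqref{eq:basic}.
\end{proof}

Averaging over the reflection was used for the quadratic operator $\Gamma_2$ in \cite[Lemma 2.1]{SWZ}. The terms of \eqref{eq:rep} with $l=\pm1$, the only ones needed in the next section, are those selected in \cite{KWZ}. What is new here is that they are estimated together.

\section{Kernels with finite $\alpha$-th moment}\label{sec:moment}
We can now prove the first main theorem.

\begin{theorem}\label{thm:CD}
Let $\alpha\in(1,2]$ and $\gamma=\frac\alpha{\alpha-1}$. Let $k$ be non-increasing on $\N$ with $C_\alpha:=\sum_{n\ge1}k(n)n^\alpha<\infty$. Then for all $u\in\ell^\infty(\Z)$ and $x\in\Z$
\[
\PP(u)(x)\ge\frac1d\,|Lu(x)|^\gamma,\qquad\text{where}\quad d=\frac{2(2\alpha\gamma)^\gamma C_\alpha^{\gamma-1}}{k(1)} .
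\]
Thus $CD_\Upsilon(0,F)$ holds with $F(r)=r^\gamma/d$.
\end{theorem}
\begin{proof}
Note that $\gamma\ge2$ and $k(1)>0$. Take $x=0$ and $u(0)=0$, and put
\[
b_i=|w(i)-w(i-1)|,\qquad S=\sum_{i\ge1}k(i)\,b_i^\gamma .
\]

\emph{Step 1: Estimating $S$ by $\PP(u)(0)$.} In \eqref{eq:basic} keep only the pairs $(i-1,i)$ and $(-i,1-i)$ with $i\ge1$. For both, $\omega=k(i)$ by monotonicity. Using \eqref{eq:h} we obtain
\begin{equation}\label{eq:step1}
\PP(u)(0)\ge2k(1)\sum_{i\ge1}k(i)h(b_i)\ge k(1)\gamma^{-\gamma}S .
\end{equation}

\emph{Step 2: Estimating $Lu(0)$ by $S$.} Let $t\in(0,1]$ and $i\in\N$. At most $1+\frac1t\le\frac2t$ integers $n$ satisfy $\lceil tn\rceil=i$. Each of them has $n\ge i$ and hence $k(n)\le k(i)$. Therefore
\[
\sum_{n\ge1}k(n)\,b_{\lceil tn\rceil}^\gamma\le\frac{2S}t .
\]
Since $|w(n)|\le b_1+\dots+b_n=n\int_0^1b_{\lceil tn\rceil}\dd t$, formula \eqref{eq:Lw} and H\"older's inequality give
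\begin{equation}\label{eq:step2}
|Lu(0)|\le2\int_0^1\sum_{n\ge1}k(n)\,n\,b_{\lceil tn\rceil}\dd t
\le2C_\alpha^{1/\alpha}\int_0^1\Big(\frac{2S}t\Big)^{1/\gamma}\mathrm{d}t
=2\alpha\,C_\alpha^{1/\alpha}(2S)^{1/\gamma}.
\end{equation}
Raise this to the power $\gamma$ and insert \eqref{eq:step1}.
\end{proof}

\begin{remarks}\label{rem:CD}
(i) Step 2 adapts the classical proof of Hardy's inequality by dilations, usually attributed to Ingham. For the inequality itself see \cite[Chapter IX]{HLP}.

(ii) It is enough to assume $k(n)\le Ck(i)$ for $1\le i\le n$ instead of monotonicity. Each step then loses a factor $C$, so $d$ becomes $C^2d$. This covers kernels comparable to a non-increasing one, cf.\ \cite[Corollary 4.4]{KWZ}.

(iii) The proof also gives exponential growth. Let $E(r)=e^{r/\gamma}-1$ and $m=2\sum_{n\ge1}nk(n)$. By Jensen's inequality, the first estimate in \eqref{eq:step2} persists when $|Lu(0)|$ is replaced by $mE(|Lu(0)|/m)$ and $b_i$ by $E(b_i)$. Moreover, $k(1)\sum_ik(i)E(b_i)^\gamma\le\PP(u)(0)$ by \eqref{eq:h} and \eqref{eq:step1}. Hence $\PP(u)\ge c\,E(|Lu|/m)^\gamma$ with some $c=c(k,\alpha)>0$.
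\end{remarks}

\section{Power-type kernels and the fractional discrete Laplacian}\label{sec:power}
In this section we assume that, for some $\beta,c_1,c_2>0$,
\begin{equation}\label{eq:power}
c_1|j|^{-1-\beta}\le k(j)\le c_2|j|^{-1-\beta},\qquad j\ne0 .
\end{equation}
We write $L_\beta$ for the operator with kernel $|j|^{-1-\beta}$. For $\beta\in(0,2)$, the fractional discrete Laplacian $-(-\Delta)^{\beta/2}$ is an operator $L$ whose kernel satisfies \eqref{eq:power}, see \cite[Theorem 1.1]{CRS}. We now apply \eqref{eq:basic} to neighbouring dyadic blocks instead of neighbouring points.

\begin{theorem}\label{thm:power}
Assume \eqref{eq:power} and let $\gamma>2$. Then there are $c,\delta>0$ such that
\[
\PP(u)(x)\ge F\big(|Lu(x)|\big),\qquad F(r)=c\,(e^{\delta r}-1)^\gamma,
\]
for all $u\in\ell^\infty(\Z)$ and $x\in\Z$. Thus $CD_\Upsilon(0,F)$ holds.
\end{theorem}
\begin{proof}
We work at the point $0$ with $u(0)=0$ and write $\Psi=\PP(u)(0)$. The constant $C$ and those implied by $\lesssim$ and $\gtrsim$ depend only on $k$ and $\gamma$.

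Let $\theta=2^{-\beta}$, $I_0=\{0\}$ and $I_i=[2^{i-1},2^i)\cap\Z$ for $i\ge1$. For $i\ge1$ the mass $K_i=\sum_{y\in I_i}k(y)$ is comparable to $\theta^i$. Put $\mu(0)=1$ and $\mu=k/K_i$ on $I_i$, $i\ge1$. On each $I_i$, $\mu$ is then a probability weight with $\mu\lesssim2^{-i}$. Set
\[
m_i=\sum_{y\in I_i}\mu(y)w(y),\qquad b_i=|m_i-m_{i-1}| .
\]
If $x\in I_{i-1}$ and $y\in I_i$, then $0\le x<y<2^i$, and so
\[
\omega(x,y)k(y-x)\gtrsim2^{-2i(1+\beta)}\gtrsim\theta^{2i}\mu(x)\mu(y).
\]
Keeping only these pairs in \eqref{eq:basic} and applying Jensen's inequality to $h$, we find $\Psi\gtrsim\theta^{2i}h(b_i)$. By \eqref{eq:h} this implies $b_i\le\gamma\log\big(1+C\Psi^{1/\gamma}\theta^{-2i/\gamma}\big)$.

The numbers $p_i=(1-\theta)\theta^{i-1}$, $i\ge1$, have sum one. From \eqref{eq:Lw}, $m_0=0$ and the concavity of the logarithm we conclude that
\[
|Lu(0)|=2\Big|\sum_{n\ge1}K_nm_n\Big|\lesssim\sum_{n\ge1}\theta^n\sum_{i=1}^nb_i\lesssim\sum_{i\ge1}p_ib_i
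\le\gamma\log\Big(1+C\Psi^{1/\gamma}\sum_{i\ge1}p_i\theta^{-2i/\gamma}\Big).
\]
The last series converges because $\gamma>2$, and solving for $\Psi$ gives the estimate. Finally, $F$ is a $CD$-function, as it is strictly convex, vanishes at $0$ and grows exponentially.
\end{proof}

\begin{remarks}
(i) For $\beta\in(0,2)$, \cite[Theorem 4.6 and Corollary 4.7]{KWZ} provide $CD$-functions of exponential growth and of order $r^\gamma$ at zero. There $\gamma=\frac{1+2\beta}\beta$ if $\beta\le\frac{1+\sqrt5}2$, and $\gamma>\frac\beta{\beta-1}$ otherwise. These exponents exceed $2$, so both results are contained in Theorem \ref{thm:power}.

(ii) For $\beta>2$ one may take $\gamma=2$, by Remarks \ref{rem:CD}(ii) and (iii). For $L_\beta$ with $\beta<2$ one may not. Replacing $u$ by $\lambda u$ and letting $\lambda\to0$ would give the Bakry-\'Emery condition $CD(0,d)$ with finite $d$ for all bounded functions. By \cite[Theorem 3.2]{SWZ}, this fails already for finitely supported functions.
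\end{remarks}

\section{Li-Yau inequality}\label{sec:LY}
We return to a general kernel and prove the second main theorem. The regularization $u+\varepsilon$ and the identity \eqref{eq:evol} below are as in \cite{KWZ}. Formally, the Li-Yau inequality is a comparison of $-L\log u$ with the solution of an ODE, see \cite[Section 1]{Z}. Since the coefficients in \eqref{eq:evol} are bounded, the standard Gronwall argument for lattice differential equations makes this comparison rigorous on all of $\Z$ at once. For a maximum principle argument on infinite graphs of bounded geometry, for a different equation, see \cite[Section 7.1]{PR}.

\begin{theorem}\label{thm:LY}
Let $L$ satisfy $CD_\Upsilon(0,F)$ for some $CD$-function $F$, and let $\varphi$ be the relaxation function of $2F$. Let $u:[0,\infty)\times\Z\to(0,\infty)$ be bounded and $C^1$ in time, with $\partial_tu=Lu$ for $t>0$. Put $v=\log u$. Then $v(t,x+\cdot)\in\ell^1_k(\Z)$ for all $t>0$ and $x\in\Z$, and on $(0,\infty)\times\Z$
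\[
-Lv\le\varphi(t)\qquad\text{and}\qquad\partial_tv\ge\Psi_\Upsilon(v)-\varphi(t).
\]
\end{theorem}
\begin{proof}
Let $M=\sup u$, and assume first that $u\ge\varepsilon>0$. Then $v$, $z:=-Lv$ and
\begin{equation}\label{eq:vt}
\partial_tv=\frac{Lu}u=\sum_{l}k(l)\big(e^{\nabla_lv}-1\big)
\end{equation}
are bounded, so $z$ may be differentiated termwise:
\[
\partial_tz(x)=-\sum_{j,l}k(j)k(l)\big(e^{\nabla_lv(x+j)}-e^{\nabla_lv(x)}\big).
\]
By \eqref{eq:rep} and $e^a-e^p=D(a,p)+e^p(a-p)$, this is
\begin{equation}\label{eq:evol}
\partial_tz=-2\PP(v)+\sum_lk(l)e^{\nabla_lv}\,\nabla_lz .
\end{equation}

Let $m(t)=\sup_x\big(z(t,x)-\varphi(t)\big)_+$, a bounded measurable function, and let $K=|k|_1M/\varepsilon$. At any point where $z>\varphi$ we have $\nabla_lz\le m$ for all $l$, and $\PP(v)\ge F(z)\ge F(\varphi)$ because $F$ is increasing. As $\dot\varphi=-2F(\varphi)$, equation \eqref{eq:evol} shows that
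\[
\partial_t(z-\varphi)\le Km\qquad\text{wherever }z>\varphi .
\]
For small times $z<\varphi$, since $\varphi(0+)=\infty$. So if $z(t,x)>\varphi(t)$, we may integrate from the last time before $t$ at which $z(\cdot,x)=\varphi$. Taking the supremum over $x$ gives $m(t)\le K\int_0^tm(s)\dd s$. By Gronwall's lemma $m=0$, that is, $-Lv\le\varphi$.

In general, we apply this to the solution $u+\varepsilon$ with $\varepsilon\in(0,1)$ and get
\[
\sum_jk(j)\log\frac{u(t,x)+\varepsilon}{u(t,x+j)+\varepsilon}\le\varphi(t).
\]
The logarithms are bounded below by $\log\frac{u(t,x)}{M+1}$, uniformly in $j$ and $\varepsilon$. By Fatou's lemma the inequality holds for $\varepsilon=0$ as well, and the series converges absolutely. Thus $v(t,x+\cdot)\in\ell^1_k(\Z)$ and $-Lv\le\varphi$. Finally, the identity \eqref{eq:vt} holds for $u$ itself and now reads $\partial_tv=\Psi_\Upsilon(v)+Lv$.
\end{proof}

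\section{Harnack inequality}\label{sec:Harnack}
For completeness we also prove \cite[Theorem 6.1]{KWZ}. The argument is a rearrangement of the weighted averaging in time from \cite[Lemma 5.3]{BHL}. Another short proof of an estimate of this kind is given in \cite[Lemma 3.1]{DLZ}.

\begin{theorem}\label{thm:Harnack}
Let $u:[0,\infty)\times\Z\to(0,\infty)$ be $C^1$ in time. Suppose that $v=\log u$ satisfies $\partial_tv\ge\Psi_\Upsilon(v)-\varphi(t)$ for $t>0$, with $\varphi$ continuous. Let $0<t_1<t_2$, and let $y_0,\dots,y_N\in\Z$ satisfy $k(y_i-y_{i-1})>0$ for $i=1,\dots,N$. Then
\[
u(t_1,y_0)\le u(t_2,y_N)\exp\Big(\int_{t_1}^{t_2}\varphi(t)\dd t+\frac{2N}{t_2-t_1}\sum_{i=1}^N\frac1{k(y_i-y_{i-1})}\Big).
\]
If $\varphi$ is integrable at $0$, this also holds for $t_1=0$.
\end{theorem}
\begin{proof}
For $N=0$, integrate $\partial_tv\ge-\varphi$. For $N\ge1$, dividing $[t_1,t_2]$ into $N$ equal parts reduces the claim to $N=1$. Put $\tau=t_2-t_1$, $\kappa=k(y_1-y_0)$, $\eta(t)=(t-t_1)/\tau$ and
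\[
\Phi(t)=(1-\eta^2)\,v(t,y_0)+\eta^2\,v(t,y_1),\qquad g(t)=\big(v(t,y_0)-v(t,y_1)\big)_+ .
\]
We have $\Psi_\Upsilon(v)(t,y_0)\ge0$ and $\Psi_\Upsilon(v)(t,y_1)\ge\frac\kappa2g^2$. Hence
\[
\dot\Phi+\varphi\ge\frac\kappa2(\eta g)^2-\frac2\tau\,\eta g\ge-\frac2{\kappa\tau^2}.
\]
Integration over $[t_1,t_2]$ gives the estimate. The last assertion follows by letting $t_1\to0$.
\end{proof}

\begin{example}
Assume \eqref{eq:power}, let $\gamma>2$ and take $F$ from Theorem \ref{thm:power}. The relation $t=\int_{\varphi(t)}^\infty\mathrm{d}r/(2F(r))$ shows that $\varphi(t)\sim-\frac1{\gamma\delta}\log t$ as $t\to0$, and that $\varphi(t)$ is of order $t^{-1/(\gamma-1)}$ as $t\to\infty$. Every solution $u$ as in Theorem \ref{thm:LY} satisfies $-L\log u\le\varphi(t)$. Joining $x_1$ to $x_2$ by a single jump or by unit steps in Theorem \ref{thm:Harnack}, we obtain
\[
u(t_1,x_1)\le u(t_2,x_2)\exp\Big(\int_{t_1}^{t_2}\varphi(t)\dd t+\frac{2\,|x_1-x_2|^{\min\{1+\beta,2\}}}{c_1(t_2-t_1)}\Big),\qquad0\le t_1<t_2 .
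\]
This applies to $L_\beta$, with $c_1=1$, and to the fractional discrete Laplacian.
\end{example}

\end{document}
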